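# Sharp rates for estimating $\mu^T\Sigma^{-1}\mu$ beyond square-root sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimax estimation of $\theta=\mu^T\Sigma^{-1}\mu$ from $n$ observations in $\mathbb R^p$ when $\Sigma^{-1}\mu$ is $s$-sparse. Fan, Weng and Zhou found the rate $n^{-1/2}+s\log p/n$ for sub-Gaussian data with $s\le p^{1/2-\delta}$. They left open the range $s\gtrsim\sqrt p$, $n\lesssim p\lesssim n^2$. For well-conditioned $\Sigma$, $\theta\le 1$ and $p\ge n^{3/2+\epsilon}$, we show that for every $s\ge2$ the rate is, up to constants,
$$1\wedge\Big\{\frac1{\sqrt n}+\frac sn\cdot\frac{\log(e+p/s^2)}{\log(e+s^2/p)}+\Big(\frac{s\log p}{n}\Big)^{3/2}\Big\}.$$
The formula also holds for $p\ge n^{4/3+\epsilon}$ when $s\le n/\log^5p$, and the exponent $4/3$ cannot be lowered. We also determine the dependence on the signal strength. The upper bounds require only four moments. Without a bound on the largest eigenvalue of $\Sigma$, our bounds match within a factor $\log^2p$.

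## 1 Introduction

The functional $\theta=\mu^T\Sigma^{-1}\mu$ is the squared Sharpe ratio of the best portfolio of assets with mean return $\mu$ and covariance $\Sigma$. In discriminant analysis, the same expression determines the Bayes error. In both problems $\alpha=\Sigma^{-1}\mu$ is the optimal weight vector, and it is natural to assume that it is sparse.

Fan, Weng and Zhou (2019), hereafter FWZ, studied sub-Gaussian data with $\|\alpha\|_0\le s$ and $\theta\le\tau$. Their main result (Theorems 1–2 and Corollary 1) gives the minimax rate
$$\tau\wedge\Big\{\frac{\tau+\sqrt\tau}{\sqrt n}+\frac{(1+\tau)s\log p}{n}\Big\}\tag{1.1}$$
when $s\log p=o(n)$ and $s^2\lesssim p^{1-\delta}$. For $s\gtrsim\sqrt p$, their lower bound has $\sqrt p$ in place of $s\log p$, and they attain it in dimensions below $n$. Their Remark 8 leaves open the range $s\gtrsim\sqrt p$, $n\lesssim p\lesssim n^2$. Their Section 3.3 asks what happens under heavy tails.

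Sharp logarithmic factors are known when the covariance is known up to scale. Collier, Comminges and Tsybakov (2017) treat the Gaussian sequence model, and Carpentier et al. (2022) treat regression with isotropic design. The result closest in form to ours is due to Comminges et al. (2021). They show that the squared risk for estimating the norm of a sparse Gaussian mean, with unknown noise level, has the order $\psi$ defined in (2.2) below.

Less is known when the whole covariance is unknown. Verzelen and Gassiat (2018) and Kong and Valiant (2018) study the explained variance in regression, and their lower bounds for unknown covariance use dense coefficients. Hong, Li and Pan (2026) estimate quadratic forms of the precision matrix for $p>n$. Xie and Huang (2026) study linear functionals with unknown design, but keep the condition $s\lesssim p^\gamma$ with $\gamma<1/2$.

We show that beyond $s=\sqrt p$ the answer is neither $s\log p/n$ nor $\sqrt p/n$. For well-conditioned $\Sigma$, the logarithm moves to the denominator, and a third term appears as $s$ approaches $n/\log p$. The same rate holds for Gaussian, sub-Gaussian and bounded-kurtosis data.

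Section 2 gives the setup. Section 3 presents the estimator and the results, and states what remains open. Section 4 contains the proofs.

**Notation.** We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|u\|_\Sigma^2=u^T\Sigma u$. We let $|M|_*$ be the supremum of $|u^TMv|$ over $3s$-sparse unit vectors $u,v$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the parameters $c_L,c_U,K,\epsilon$ introduced below.

## 2 Preliminaries

We observe $n\ge2$ independent copies of $x\in\mathbb R^p$, with mean $\mu$ and covariance $\Sigma$. We assume that, for a constant $K\ge3$,
$$\mathbb E\{u^T(x-\mu)\}^4\le K\|u\|_\Sigma^4\qquad\text{for all }u.\tag{2.1}$$
The sub-Gaussian condition of FWZ implies (2.1). For constants $0<c_L<c_U$, define
$$\mathcal H=\{(\mu,\Sigma):\|\alpha\|_0\le s,\ \theta\le\tau,\ \lambda_{\min}(\Sigma)\ge c_L,\ \max_j\Sigma_{jj}\le c_U\},$$
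$$\mathcal H^*=\{(\mu,\Sigma)\in\mathcal H:\lambda_{\max}(\Sigma)\le c_U\}.$$
The first space is that of FWZ. The second is its well-conditioned part.

Let $\mathcal R(\cdot)=\inf_{\hat\theta}\sup\mathbb E|\hat\theta-\theta|$, where the supremum is over distributions satisfying (2.1) with parameters in the given space. Let $\mathcal R_G(\cdot)$ be the same risk over Gaussian distributions.

Throughout, $\tau>0$ is arbitrary, $2\le s\le p$, and $p\ge n^\epsilon$ for a fixed $\epsilon\in(0,1/12]$. FWZ also require $p$ to be at least a power of $n$. Put
$$L_1=\log(e+p/s^2),\qquad L_2=\log(e+s^2/p),\qquad\psi=\frac{sL_1}{L_2},\tag{2.2}$$
$$\eta=1\wedge\sqrt{\frac{s\log p}{n}},\qquad r=\tau\wedge\frac{(1+\tau)s\log p}{n}.$$
Our rate is
$$\Psi=\tau\wedge\Big\{\frac{\tau+\sqrt\tau}{\sqrt n}+\frac{(1+\tau)\psi}{n}+\eta r\Big\}.\tag{2.3}$$

## 3 Minimax estimation of the functional

### 3.1 Optimal estimation over exact sparsity classes

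For any $\hat\alpha$, with $\delta=\alpha-\hat\alpha$,
$$\theta=\big(2\hat\alpha^T\mu-\hat\alpha^T\Sigma\hat\alpha\big)+\|\delta\|_\Sigma^2.\tag{3.1}$$
FWZ estimate the bracket and absorb the last term into the error. We estimate that term too.

Since $\theta$ is scale invariant, take $c_U=1$. If $\eta$ exceeds a small constant $c_0$, output $0$. Otherwise, group the observations into triples $(x,x',x'')$ and put $y=(x'-x'')/\sqrt2$. Then $y$ is centered, has covariance $\Sigma$, satisfies (2.1), and is independent of $x$. Divide the pairs $(x,y)$ into five folds of size $N=\lfloor n/15\rfloor$.

For each coordinate set of size $(3s)\wedge p$, take a minimal $\frac14\sqrt{c_L/(3s)}$-net of the unit vectors supported there. Let $\mathcal N$ be the union of these nets. Since $\log|\mathcal N|\lesssim s\log p$, there is $t_0\asymp s\log p$ with $|\mathcal N|^2e^{-t_0}\le1/(2n^2)$. Write MOM for the median of $\lceil8t_0\rceil$ block means.

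**Step 1 (fold 1).** Choose $(\hat\mu,\hat\Sigma)$ in the parameter space such that, for all $u,v\in\mathcal N$,
$$|\mathrm{MOM}(u^Tx)-u^T\hat\mu|\le C_1\eta\|u\|_{\hat\Sigma},\qquad|\mathrm{MOM}(u^Tyy^Tv)-u^T\hat\Sigma v|\le C_1\eta\|u\|_{\hat\Sigma}\|v\|_{\hat\Sigma}.\tag{3.2}$$
Use $(0,I)$ if there is no solution. Set $\hat\alpha=\hat\Sigma^{-1}\hat\mu$.

**Step 2 (fold 2).** Let $\tilde\theta$ be the average of $2\hat\alpha^Tx_i-(\hat\alpha^Ty_i)^2$.

**Step 3 (fold 3).** Split the fold into batches of sizes $N_l=\lfloor N/(2l^2)\rfloor$, $l\ge1$, and set $B_0=I$. If $N_l\ge16t_0$, use batch $l$ to choose
$$\Sigma_l\in\operatorname*{argmin}_{c_LI\preceq\Sigma'\preceq I}\ \max_{u,v\in\mathcal N}\big|\mathrm{MOM}(u^TB_{l-1}yy^Tv)-u^TB_{l-1}\Sigma'v\big|.$$
Otherwise set $\Sigma_l=I$. Put $B_l=B_{l-1}(I-\Sigma_l)$ and $\Theta=\sum_{l\ge0}B_l$. This sum is finite.

**Step 4 (folds 4 and 5).** Let
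$$\sigma^2=\frac{C_2(1+\tau)}{N},\qquad m=\lceil L_1\rceil,\qquad\lambda^2=C_3\Big(\frac{\sigma^2L_1}{L_2}+\frac{\eta r}{s}\Big).\tag{3.3}$$
With $\arcsin z=\sum_{k\ge0}d_kz^{2k+1}$, define the trigonometric polynomial
$$g(z)=\lambda\sum_{k<m}d_k\sin^{2k+1}(z/\lambda)=\sum_l\gamma_le^{\mathrm i\omega_lz},$$
and the real-valued statistic
$$H(v_1,\dots,v_N)=\frac1N\sum_iv_i-\sum_l\gamma_l\prod_{i=1}^N\Big(1+\frac{\mathrm i\omega_lv_i}{N}\Big).$$
Put $G_i=x_i-y_iy_i^T\hat\alpha$ and $V_i=\Theta G_i$. Applying $H$ to each coordinate of the $V_i$ gives a vector $\hat h$ on fold 4 and a vector $\hat h'$ on fold 5. With $\bar G'$ the average of the $G_i$ on fold 5, set
$$\hat\theta=\tilde\theta+\hat h^T(2\bar G'-\hat\Sigma\hat h').$$

The constants $C_1,C_2,C_3$ are large, and final estimates are projected onto $[0,\tau]$. All choices are made over compact sets and can be taken measurable.

Step 3 produces an approximate inverse of $\Sigma$ on sparse vectors, without assuming that $\Sigma^{-1}$ is sparse. The mean of $V_i$ is therefore $\delta$ plus a vector with small entries. Step 4 suppresses those entries and changes the others by about $\lambda$.

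Several ingredients come from earlier work. The de-biasing follows Zhang and Zhang (2014) and Javanmard and Montanari (2014). Expansions of an inverse with sample splitting appear in Theorem 6 of FWZ, and related polynomial expansions in Kong and Valiant (2018). Step 4 is a distribution-free version of the Fourier estimators of Cai and Jin (2010) and Carpentier and Verzelen (2019).

**Theorem 1.** *The risk $\mathcal R(\mathcal H)$ is at most a constant times (1.1). The bound is attained by $\tilde\theta$.*

**Theorem 2.** *We have $\mathcal R(\mathcal H^*)\lesssim\Psi$. The bound is attained by $\hat\theta$ if $s\ge p^{1/4}$, and by $\tilde\theta$ otherwise.*

The next theorem gives the matching lower bound.

**Theorem 3.** *Suppose that $s\le n$ and that both of the following hold:*

- *(A) either $s\le\sqrt p$, or $n^2p^{\epsilon-1}\le s\le p^{3/2-\epsilon}/n$;*
- *(B) either $s\le n/\log^5p$, or $s\le p^{2/3-\epsilon}$.*

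*Then $\mathcal R_G(\mathcal H^*)\gtrsim\Psi$.*

**Corollary 1.** *Suppose that one of the following holds:*

1. *$s\le\sqrt p$;*
2. *$p\ge n^{3/2+\epsilon}$, with $s$ arbitrary;*
3. *$p\ge n^{4/3+\epsilon}$ and $s\le n/\log^5p$.*

*Then, for every $\tau>0$,*
$$\mathcal R_G(\mathcal H^*)\asymp\mathcal R(\mathcal H^*)\asymp\Psi,\qquad\Psi\lesssim\mathcal R_G(\mathcal H)\le\mathcal R(\mathcal H)\lesssim\Psi\log^2p.$$

**Remark 1.** Let $\tau=1$. For $s\le p^{1/2-\delta}$ we recover (1.1). For $p^{1/2+\delta}\le s\le n/\log^5p$, in cases 2 and 3, the rate on $\mathcal H^*$ is $s/(n\log p)$. This is smaller than the upper bound of FWZ by a factor $\log^2p$, and larger than their lower bound by a power of $p$.

**Remark 2.** In case 2 with $\tau=1$, the third term shows that consistent estimation is possible if and only if $s\log p=o(n)$. This holds on $\mathcal H$ as well as on $\mathcal H^*$.

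**Remark 3.** Theorem 1 removes sub-Gaussianity from the upper bound of FWZ on their whole parameter space. Their heavy-tailed bound has $s^2$ in place of $s$, under a coordinatewise moment condition weaker than (2.1).

### 3.2 Limits of the rate

Some lower restriction on $p$ is needed in Corollary 1.

**Proposition 1.** *If $c_U\le\frac32c_L$, $p\ge n$ and $\tau\le1$, then*
$$\mathcal R_G(\mathcal H^*)\lesssim\frac{\sqrt p}{n}+\frac{s\log p}{n}\cdot\frac{\sqrt{ps\log p}}{n}.$$

For $\tau=1$ and $p^{1/2+\delta}\le s\le n^{2-\delta}/p$, this is polynomially smaller than $\Psi$. Such $s$ exist, for small $\delta$, whenever $n\le p\le n^{4/3-\epsilon}$. Hence the exponent $4/3$ in Corollary 1 cannot be lowered.

We do not determine the sharp rate outside the ranges of Theorem 3 and Corollary 1. We also do not know whether the factor $\log^2p$ on $\mathcal H$ can be removed. Our estimators use $s$ and $\tau$ and, unlike the estimator of FWZ, do not run in polynomial time.

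## 4 Proof of the main results

Section 4.1 collects the lemmas for the upper bounds. Section 4.2 proves Theorems 1 and 2. Section 4.3 proves Theorem 3 and Corollary 1, and Section 4.4 proves Proposition 1. Standard facts (F1)–(F4) are listed in Section 4.5.

### 4.1 Technical lemmas

Here $c_U=1$ and $\eta\le c_0$.

**Lemma 1.** *Let $|\cdot|$ be the Euclidean norm, or $\|\cdot\|_\Sigma$ for a covariance in $\mathcal H$. If $|u^TMv|\le a|u||v|$ on $\mathcal N\times\mathcal N$, then $|u^TMv|\le4a|u||v|$ for all $3s$-sparse $u,v$. The same holds for linear forms.*

*Proof.* On $3s$-sparse vectors, $c_L\|u\|^2\le\|u\|_\Sigma^2\le3s\|u\|^2$. So every such $u$ equals a multiple of a net point plus a $3s$-sparse remainder of norm at most $|u|/4$. The best constant $a^*$ therefore satisfies $a^*\le\frac{25}{16}a+\frac9{16}a^*$. For linear forms, $a^*\le\frac54a+\frac14a^*$. ∎

**Lemma 2.** *With probability at least $1-1/n$, for all $3s$-sparse $u,v$,*
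$$|u^T(\hat\Sigma-\Sigma)v|\lesssim\eta\|u\|_\Sigma\|v\|_\Sigma,\qquad\|\hat\alpha\|_\Sigma^2\le2\tau,\qquad\|\delta\|_\Sigma^2\lesssim r.$$

*Proof.* By (2.1), $\operatorname{var}(u^Tyy^Tv)\le K\|u\|_\Sigma^2\|v\|_\Sigma^2$. By (F1) and a union bound, the true parameter satisfies (3.2) with the stated probability.

On that event, taking $u=v$ gives $\|u\|_{\hat\Sigma}^2\le2\|u\|_\Sigma^2$ on $\mathcal N$, if $c_0$ is small. Subtract the two instances of (3.2) and apply Lemma 1. This gives the first claim, and also $|u^T(\hat\mu-\mu)|\lesssim\eta\|u\|_\Sigma$ for $3s$-sparse $u$.

The first claim implies $\|\hat\alpha\|_\Sigma^2\le2\|\hat\alpha\|_{\hat\Sigma}^2\le2\tau$, so $\|\delta\|_\Sigma^2\lesssim\tau$. Finally, $\delta$ is $2s$-sparse and
$$\|\delta\|_\Sigma^2=\delta^T(\mu-\hat\mu)+\delta^T(\hat\Sigma-\Sigma)\hat\alpha\lesssim\eta(1+\sqrt\tau)\|\delta\|_\Sigma.\qquad∎$$

**Lemma 3.** *On $\mathcal H^*$, we have $\|\Theta\|\le1/c_L$, and $|\Theta\Sigma-I|_*\lesssim\eta$ with probability at least $1-1/n$.*

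*Proof.* Since $\|B_l\|\le(1-c_L)^l$, the first claim holds. Condition on the batches before $l$. If $N_l\ge16t_0$, then (F1), the choice of $\Sigma_l$ and Lemma 1 give
$$|B_{l-1}(\Sigma-\Sigma_l)|_*\lesssim l\eta\|B_{l-1}\|$$
with probability at least $1-n^{-2}$. If $N_l<16t_0$, then $l\eta\gtrsim1$ and this bound is automatic.

Because $\sum_{l\ge1}B_{l-1}\Sigma_l=\sum_{l\ge1}(B_{l-1}-B_l)=I$, we have
$$\Theta\Sigma-I=\sum_{l\ge1}B_{l-1}(\Sigma-\Sigma_l).$$
Summing the bounds proves the lemma. ∎

**Lemma 4.** *Let $V_1,\dots,V_N$ be i.i.d. with mean $a$ and covariance $\Gamma$, where $\|a\|^2\vee\|\Gamma\|\le N\sigma^2$. Put $h(z)=H(z,\dots,z)$, $\omega=2m/\lambda$ and $\Lambda=e^{2\omega^2\sigma^2}$. Then $\mathbb E\hat h_j=h(a_j)$, and:*

1. *$|h(z)-z|\le2\lambda e^{\omega^2z^2/(2N)}$ for all $z$, and $|h(z)|\lesssim|z|^3/\lambda^2$ for $|z|\le\lambda/(4e)$.*
2. *$\sigma^2\le\lambda^2\Lambda$ and $\|\operatorname{cov}(\hat h)\|\le9\lambda^2\Lambda$.*
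3. *If $|a_j|\le\lambda/(4e)$ and $\lambda^2\ge32e^2m\sigma^2$, then $\mathbb E\hat h_j^2\le4\lambda^216^{-m}$.*

*Proof.* The formula for the mean follows from multilinearity. Since $d_k>0$ and $\sum d_k=\pi/2$, we have $\sum|\gamma_l|\le2\lambda$ and $|\omega_l|\le\omega$. This gives the first bound in part 1.

Also $g(z)=z+O(z^{2m+1})$ at zero. Writing $e_k$ for the elementary symmetric polynomials,
$$H(v)=-\sum_{k>2m}g^{(k)}(0)\frac{e_k(v)}{N^k},\qquad|g^{(k)}(0)|\le2\lambda\omega^k.\tag{4.1}$$
Using $k!\ge(k/e)^k$ gives $|h(z)|\le2\lambda\sum_{k>2m}(e|z|/\lambda)^k$, which completes part 1.

For part 2, fix $|w|\le\omega$. Let $P_j=\prod_i(1+\mathrm iwV_{ij}/N)$ and $z_j=1+\mathrm iwa_j/N$. Then
$$\operatorname{cov}(P_j,P_k)=\sum_{l\ge1}\binom Nl\Big(\frac{w^2\Gamma_{jk}}{N^2}\Big)^l(z_j\bar z_k)^{N-l}.$$
The $l$th entrywise power of $\Gamma$ has norm at most $\|\Gamma\|^l$. Hence this matrix has norm at most $e^{w^2\sigma^2}\max_j|z_j|^{2N}\le\Lambda$. For a unit vector $u$, the standard deviation of $u^T\hat h$ is thus at most $\sigma+2\lambda\sqrt\Lambda$. Moreover $\sigma^2\le\lambda^2\omega^2\sigma^2\le\lambda^2\Lambda$.

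For part 3, expand $e_k$ in the centered variables $V_{ij}-a_j$. Terms of different degrees are orthogonal, so
$$\mathbb E\Big(\frac{k!\,e_k}{N^k}\Big)^2\le\sum_{l\le k}\binom kl^2l!\,\sigma^{2l}a_j^{2(k-l)}\le(a_j^2+k\sigma^2)^k.$$
The $k$th term of (4.1) therefore has $L^2$ norm at most
$$2\lambda\big(e|a_j|/\lambda+e\sqrt{2m}\,\sigma/\lambda\big)^k\le2\lambda2^{-k}.$$
Sum over $k>2m$. ∎

### 4.2 Proof of Theorems 1 and 2

If $\eta>c_0$, the zero estimator has risk at most $\tau\lesssim\eta r$. Otherwise, condition on folds 1 and 3, and work on the event of Lemma 2 and, for Theorem 2, that of Lemma 3. After projection onto $[0,\tau]$, the failure events contribute at most $2\tau/n$ to the risk.

By (3.1), $\tilde\theta$ has conditional mean $\theta-\|\delta\|_\Sigma^2$. By (2.1), its conditional standard deviation is $O((\tau+\sqrt\tau)/\sqrt n)$. Lemma 2 now proves Theorem 1. It also proves Theorem 2 when $s<p^{1/4}$, since then $\psi\asymp s\log p$.

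Now let $s\ge p^{1/4}$. Since $s\lambda^2\asymp(1+\tau)\psi/n+\eta r$, it suffices to show that the correction in Step 4 estimates $\|\delta\|_\Sigma^2$ with error $O(s\lambda^2)$.

We have $\mathbb EG_i=\Sigma\delta$ and $\operatorname{cov}(G_i)\preceq(1+2K\tau)I$. So Lemma 4 applies for large $C_2$, with
$$a=\Theta\Sigma\delta=\delta+b,\qquad b=(\Theta\Sigma-I)\delta.$$
Here $\|a\|^2+\|b\|^2\lesssim r$. Lemma 3 gives $\|b_T\|^2\lesssim\eta^2r$ whenever $|T|\le3s$.

Since $L_1\wedge L_2<2$, we have $2\omega^2\sigma^2\le64(L_1\vee L_2)/C_3$. For large $C_3$, this gives
$$\Lambda\le e^{(L_1\vee L_2)/20}\lesssim p^{1/20}\le s^{1/5}.\tag{4.2}$$

*Bias.* Write $h=(h(a_j))_j$. The mean of the correction is
$$2h^T\Sigma\delta-h^T\hat\Sigma h=\|\delta\|_\Sigma^2-\|h-\delta\|_\Sigma^2+h^T(\Sigma-\hat\Sigma)h.$$
Let $T$ consist of the support of $\delta$ and the $s$ largest coordinates of $b$ in absolute value. Use Lemma 4(1) and the inequality $\sum_j(e^{u_j}-1)\le e^{\sum_ju_j}-1$ for $u_j\ge0$. They give
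$$\|h_T-\delta\|^2\lesssim\eta^2r+\lambda^2(3s+\Lambda)\lesssim s\lambda^2.$$

For $j\notin T$, we have $a_j^2=b_j^2\lesssim\eta^2r/s\le\eta\lambda^2/C_3$. The cubic bound in Lemma 4(1) then gives $\|h_{T^c}\|\lesssim\eta\|b\|\lesssim\eta\sqrt r$. Thus $\|h-\delta\|^2\lesssim s\lambda^2$ and $\|h\|^2\lesssim r+s\lambda^2$.

Since $|\Sigma-\hat\Sigma|_*\lesssim\eta$ and $\|\Sigma-\hat\Sigma\|\le1$,
$$|h^T(\Sigma-\hat\Sigma)h|\lesssim\eta\|h_T\|^2+\|h\|\|h_{T^c}\|\lesssim s\lambda^2.$$

*Variance.* The vectors $\hat h$ and $2\bar G'-\hat\Sigma\hat h'$ are independent. Each has covariance of norm $O(\lambda^2\Lambda)$. Each has a mean of squared norm $O(r+s\lambda^2)=O(s\lambda^2\log^2p)$. Their inner product therefore has variance at most a constant times
$$\lambda^2\Lambda\big\{\operatorname{tr}\operatorname{cov}(\hat h)+s\lambda^2\log^2p\big\}.$$
By (4.2), the second term contributes $O(s^2\lambda^4)$.

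If $s\ge\sqrt p$, the first term contributes at most $9p\lambda^4\Lambda^2\lesssim p\lambda^4(s^2/p)^{1/10}\le s^2\lambda^4$.

If $s<\sqrt p$, then $\lambda^2\ge32e^2m\sigma^2$. Lemma 4(3) applies to all but $O(r/\lambda^2)=O(s\log^2p)$ coordinates. The first term then contributes at most a constant times
$$\lambda^4\big(\Lambda p\,16^{-m}+\Lambda^2s\log^2p\big)\lesssim s^2\lambda^4,$$
because $\Lambda16^{-m}\le e^{-L_1}\le s^2/p$. This proves Theorem 2. ∎

### 4.3 Proof of Theorem 3 and Corollary 1

#### 4.3.1 Reductions

Rescale so that $[1-3\rho,1+3\rho]\subset[c_L,c_U]$ for some $\rho\in(0,1/10]$. Call $d$ a *gap* for $(n,p,s,\tau)$ if there are two priors on Gaussian parameters and two intervals $I_0,I_1$ at distance at least $d$ such that:

- under prior $i$, with probability at least $0.95$, we have $\|\Sigma-I\|\le\rho$, $\|\alpha\|_0\le s$, $\theta\le\tau$ and $\theta\in I_i$;
- the two mixture laws of the sample are within $1/2$ in total variation.

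The test that selects the interval nearest to $\hat\theta$ has error probabilities summing to at least $1/2$. Hence $\mathcal R_G(\mathcal H^*)\gtrsim d$.

*Large $\tau$.* Suppose that $d$ is a gap for $(100n,p-1,s-1,\rho^2)$. We claim that $\mathcal R_G(\mathcal H^*)\gtrsim\tau d$ for every $\tau$.

Let $X'$ be the data matrix of that problem, with parameters $\mu',\Sigma',\alpha',\theta'$. Draw $Y\sim N(0,I_n)$. With probability at least $0.99$, $\|Y\|^2\le100n$. In that case, choose an $n\times100n$ matrix $O$ with orthonormal rows and $O\mathbf 1=Y$. Given $Y$, the rows of $OX'$ are independent $N(Y_i\mu',\Sigma')$ vectors.

Adjoin $\sqrt{\tau/2}+Y_i$ as a first coordinate. Up to total variation $0.01$, this produces a Gaussian sample with
$$\mu=\binom{\sqrt{\tau/2}}{0},\qquad\Sigma=\begin{pmatrix}1&\mu'^T\\ \mu'&\Sigma'+\mu'\mu'^T\end{pmatrix}.$$
Here $\alpha=\sqrt{\tau/2}\,(1+\theta',-\alpha')$ and $\theta=\tau(1+\theta')/2$. On the good event, $\|\Sigma-I\|\le3\rho$. The testing argument above proves the claim.

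We therefore construct gaps only for $\tau\le\rho^2$, and we allow $s=1$. The symbol $\kappa$ denotes a small constant, depending only on $\rho$ and $\epsilon$.

*A second-moment formula.* The sample is equivalent to independent vectors $z\sim N(\beta,\Sigma)$ and $y_1,\dots,y_{n-1}\sim N(0,\Sigma)$, where $\beta=\sqrt n\mu$. By (F3), we may replace the covariance of $z$ by $I$ at a cost of $\|\Sigma-I\|_F$ in total variation.

Suppose then that $\beta$ has i.i.d. coordinates and $z=\beta+N(0,I)$. Given $(\beta,z)$, let the $y_l$ have covariance $\bar\Sigma(z)+\Delta(\beta,z)$. Compare this law with the one in which $\Delta=0$. By (F3),
$$1+\chi^2=\mathbb E\det\big(I-\bar\Sigma^{-1}\Delta\bar\Sigma^{-1}\Delta'\big)^{-(n-1)/2}.\tag{4.3}$$
Primes refer to a copy $\beta'$ of $\beta$ that is conditionally independent of it given $z$. The triples $(\beta_j,\beta_j',z_j)$ are i.i.d.

#### 4.3.2 The known-covariance terms

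**Lemma 5.** *The quantity $\tau\wedge\sqrt{\tau/n}$ is a gap. If $s\le\sqrt p$, there is also a gap of order $\tau\wedge(\psi/n)$.*

*Proof.* Take $\Sigma=I$. For the first claim, let the only nonzero coordinate of $\mu$ be $\sqrt\tau$ or $(\sqrt\tau-n^{-1/2})_+$, and use Pinsker's inequality.

For the second, follow Collier, Comminges and Tsybakov (2017). Compare $\beta=0$ with $\beta=t\mathbf 1_S$, where $S$ is a uniform $s$-set and $t^2=\log(1+p/(4s^2))\wedge(n\tau/s)$. By (F4),
$$1+\chi^2=\mathbb Ee^{t^2|S\cap S'|}\le\{1+(s/p)(e^{t^2}-1)\}^s\le e^{1/4}.$$
The gap is $st^2/n$. ∎

#### 4.3.3 The term $\psi/n$ beyond $\sqrt p$

Comminges et al. (2021) use moment matching to trade sparse signal for noise variance. Here the noise variance can be estimated, so we trade sparse signal for a dense component of $\mu$. A rank-two change in $\Sigma$ keeps $\Sigma^{-1}\mu$ exactly sparse.

**Lemma 6.** *Let $\sqrt p\le s\le n$ and $n^2p^{\epsilon-1}\le s\le p^{3/2-\epsilon}/n$. For large $p$, there is a gap of order $\tau\wedge(\psi/n)$.*

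*Proof.* The hypotheses give $s\le p^{3/4-\epsilon/2}$ and $n\le p^{1-\epsilon}$. Set
$$L=\lceil L_2\rceil,\qquad t^2=\frac\epsilon L\wedge\frac{n\tau}s,\qquad q=\frac s{100p},\qquad D=pqt^2.$$
Then $2\le L\le\log p$ and $e^{t^2L^2}\le p^\epsilon$.

*Step 1: a signed measure.* By Chebyshev's extremal inequality, every polynomial $P$ of degree less than $L$ satisfies
$$|P(0)|\le\Big(\frac{L+1}{L-1}\Big)^{L-1}\sup_{[1,L^2]}|P|\le e^2\sup_{[1,L^2]}|P|.$$
By the Hahn–Banach and Riesz theorems, there is a signed measure $\gamma$ on $[1,L^2]$, of total variation at most $e^2$, with $\int P\,d\gamma=P(0)$ for all such $P$.

Let $\nu$ be the symmetrized image of $\gamma(du)/u$ under $u\mapsto t\sqrt u$. It is supported on $t\le|x|\le tL$, and
$$|\nu|(\mathbb R)\le e^2,\qquad\int x^2d\nu=t^2,\qquad\int x^2d|\nu|\le e^2t^2.$$
Its odd moments vanish, as do its moments of orders $4,\dots,2L$. Consequently,
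$$\sum_{k\ge2}\frac1{k!}\Big(\int x^{k+1}d\nu\Big)^2\le e^4t^4\sum_{k\ge2L}\frac{(\epsilon L)^k}{k!}\le2e^4t^4e^{-4L}.\tag{4.4}$$

*Step 2: the priors.* For $i=0,1$, put $\kappa_i^2=\kappa^2-i\kappa^3$. Let the $\beta_j$ be i.i.d. with law $\pi_i$, defined as follows. On $|x|\ge t$, it equals $q(|\nu|+i\kappa^3\nu)$, which has mass at most $15q$. The remaining mass is split equally between $\pm\sigma_i$, with $\sigma_i$ chosen so that these atoms contribute $\kappa_i^2qt^2$ to the second moment. Thus $\sigma_i^2\le2qt^2$, and $\pi_0,\pi_1$ have the same second moment.

Define
$$\xi_j=\beta_j1\{|\beta_j|\ge t\},\qquad w_j=\beta_j-\xi_j,\qquad v_j=q\,\xi_j\frac{d\nu}{d\pi_i}(\beta_j).$$
Then $|v_j|\le2|\xi_j|$, $w^T\xi=0$, and $\mathbb E[v_j\beta_j^k]=q\int x^{k+1}d\nu$. In particular,
$$\mathbb Ev^T\xi=D,\qquad\mathbb E\|w\|^2=\kappa_i^2D,\qquad\mathbb E\|\xi\|^2=D\Big(t^{-2}\int x^2d|\nu|+i\kappa^3\Big).$$

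Let $\mathcal G$ be the event that $\|\xi\|_0\le s$ and that these three variables lie within $Ds^{-1/4}$ of their means. Their variances are $O(L^2D^2/s)$ and $\mathbb E\|\xi\|_0\le0.15s$, so $\mathbb P(\mathcal G)\to1$.

Off $\mathcal G$, set $\Sigma=I$. On $\mathcal G$, set
$$\Sigma=I+A,\qquad A=\frac{vw^T+wv^T}{v^T\xi}+a_i\frac{ww^T}{D},\qquad a_i=\frac{2i\kappa^3}{\kappa_i^4}.$$
On $\mathcal G$, we have $\|A\|_F\le C\kappa$ for an absolute constant $C$, and $\Sigma\xi=\xi+w=\beta$. Hence
$$\alpha=\xi/\sqrt n,\qquad\theta=\|\xi\|^2/n\le9D/n\le\tau.$$
The values of $\theta$ under the two priors are separated by $\kappa^3D/(2n)\asymp\tau\wedge(\psi/n)$. It remains to compare the laws of the sample.

*Step 3: the law of $z$.* Replace the covariance of $z$ by $I$, at a cost of $C\kappa$. Let $\varphi$ be the standard normal density and $f_i=\pi_i*\varphi$. The atoms at $\pm\sigma_i$ ensure that $f_i\ge\varphi/2$.

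We use the Hermite expansion $\varphi(z-x)/\varphi(z)=\sum_kx^kH_k(z)/k!$, in which $\int H_kH_l\varphi=k!\,1\{k=l\}$. The priors agree in their first three moments. So (4.4) gives, with absolute constants,
$$p\,\chi^2(f_1\|f_0)\le2p\sum_{k\ge4}\frac{(\mathbb E_1\beta_j^k-\mathbb E_0\beta_j^k)^2}{k!}\le Cp\big(\kappa^6q^2e^{-4L}+q^4\big)\le C\kappa^6+o(1).$$
The two laws of $z$ are therefore within $C\kappa^3+o(1)$ in total variation.

*Step 4: a common reference covariance.* Put
$$\zeta_j=z_j1\{|z_j|\le\log p\},\qquad\bar z=\frac{\sqrt D}{p}\zeta,\qquad\bar\Sigma=I+2\kappa^2\bar z\bar z^T.$$
This function of $z$ is the same under both priors, and $\|\bar z\|=o(1)$. Off $\mathcal G$, change the covariance of the $y_l$ to $\bar\Sigma$, at a cost of $o(1)$. By Step 3, it now suffices to show that (4.3) tends to one under each prior.

Let $R$ be the $p\times3$ matrix with columns $v/\sqrt D$, $w/\sqrt D$ and $\bar z$. Then $\Delta=RJR^T1_{\mathcal G}$, where
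$$J=\begin{pmatrix}0&b&0\\ b&a_i&0\\0&0&-2\kappa^2\end{pmatrix},\qquad b=\frac D{v^T\xi}=1+O(s^{-1/4}).$$
For $\ell=(1,\kappa_i^2,1)^T$, the choice of $a_i$ gives
$$\ell^TJ\ell=O(s^{-1/4}).\tag{4.5}$$
On $\mathcal G\cap\mathcal G'$, the determinant in (4.3) equals $\det(I_3-JQJ'Q^T)$, where $Q=R^T\bar\Sigma^{-1}R'$. Off that event it equals one.

*Step 5: the overlaps.* Let $Q^0=R^TR'$, a sum of $p$ i.i.d. matrices. We first find its mean.

For $U=v_j$ or $w_j$, write $c_U=\mathbb E[U\beta_j]$. This equals $qt^2$ or $\kappa_i^2qt^2$, respectively. Bayes' formula and the Hermite expansion give
$$\mathbb E[U\mid z_j]-c_U\zeta_j=\frac\varphi{f_i}\Big\{\sum_{k\ge3}\mathbb E[U\beta_j^k]\frac{H_k}{k!}+c_U(z_j-\zeta_j)-c_U\zeta_j\Big(\frac{f_i}\varphi-1\Big)\Big\},$$
with all functions evaluated at $z_j$. We bound the three terms in $L^2(\varphi)$.

- The sum has squared norm $O(q^2t^4e^{-4L})$ for $v_j$, by (4.4), and $O(q^4t^4)$ for $w_j$.
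- The truncation term has squared norm $O(q^2t^4p^{-2})$.
- The last term is controlled by $|\zeta_j|\le\log p$ and $\int(f_i/\varphi-1)^2\varphi\lesssim q^2p^\epsilon$.

Since $f_i\ge\varphi/2$, the left side has $L^2$ norm $O(qt^2\varrho)$, where $\varrho=e^{-2L}+qp^{\epsilon/2}\log p$. Equivalently, the $j$th row of $R$ has conditional mean $\bar z_j\ell^T$, up to an $L^2$ error $O(\sqrt D\varrho/p)$.

Let $h_0=\mathbb E\|\bar z\|^2\le s/p$. Conditional independence of the two copies gives
$$\|\mathbb EQ^0-h_0\ell\ell^T\|\lesssim(s/p)\varrho\lesssim p^{-1/2}.\tag{4.6}$$

Next consider the fluctuations. We have $|R_{j1}|\lesssim L/\sqrt s$, $\mathbb ER_{j1}^2\lesssim1/p$, and $|R_{j2}|+|R_{j3}|\lesssim p^{-1/2}$. Another use of the Hermite expansion gives
$$\mathbb E(v_jv_j')^2=\mathbb E\big(\mathbb E[v_j^2\mid z_j]\big)^2\le2e^{t^2L^2}(\mathbb Ev_j^2)^2\lesssim p^{\epsilon-2}D^2.$$
So the summands of $Q^0_{11}$ are $O(L^2/s)$ and have total variance $O(p^{\epsilon-1})$. The summands of every other entry are $O(L/\sqrt{sp})$ and have total variance $O(1/p)$.

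On $\mathcal G\cap\mathcal G'$, all entries of $Q^0$ are bounded. By the Sherman–Morrison formula, $Q_{kl}-Q^0_{kl}=O(|Q^0_{k3}Q^0_{3l}|)$. Also $h_0^2\le p^{-1/2}$.

Put $F=Q-h_0\ell\ell^T$. Let $\phi_1$ be its largest absolute entry, and let $\phi$ be the largest with the $(1,1)$ entry excluded. Combine the last two paragraphs with (4.6) and (F2). For each $u\ge1$, outside an event of probability at most $18e^{-u}$, we have on $\mathcal G\cap\mathcal G'$
$$\phi_1\lesssim1\wedge\Big(\sqrt{up^{\epsilon-1}}+\frac{uL^2}s\Big)\lesssim L\sqrt{\frac us},\qquad\phi\lesssim\sqrt{\frac up}+\frac{uL}{\sqrt{sp}}.\tag{4.7}$$

*Step 6: the determinant.* Since $J_{11}=J'_{11}=0$, the trace of $JFJ'F^T$ contains no $F_{11}^2$ term. Therefore
$$\operatorname{tr}(JQJ'Q^T)=h_0^2(\ell^TJ\ell)(\ell^TJ'\ell)+O(h_0\phi_1+\phi_1\phi).$$
Every $2\times2$ minor of $Q$ is $O((h_0+\phi_1)(h_0+\phi))$. By the Cauchy–Binet formula, the second- and third-order terms of the determinant are at most a constant times the square of this bound. With (4.5), we obtain
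$$n\big|\det(I_3-JQJ'Q^T)-1\big|\lesssim nh_0^2s^{-1/2}+nh_0^4+nh_0\phi_1+n\phi_1\phi.$$

The first two terms are $O(p^{-1/8})$, because $ns\le p^{3/2}$ and $s\le p^{3/4}$. By (4.7) and the hypotheses,
$$nh_0\phi_1\lesssim u\Big(\frac{ns}{p^{(3-\epsilon)/2}}+\frac{nL^2}p\Big)=u\cdot o(1),\qquad n\phi_1\phi\lesssim\frac{unL}{\sqrt{sp}}=u\cdot o(1).$$

The determinant is bounded away from zero, since $\Delta$ has rank at most three and small norm. Let $Z$ be the logarithm of the integrand in (4.3). We have shown that $\mathbb P(Z>\varepsilon_pu)\le18e^{-u}$ for all $u\ge1$, with $\varepsilon_p\to0$. Hence $\mathbb Ee^Z\le1+o(1)$.

The total variation between the original mixtures is thus at most $C\kappa+o(1)$. This is less than $1/2$ for small $\kappa$. ∎

#### 4.3.4 The term $\eta r$

We use a sparse spike, as in Berthet and Rigollet (2013), but align it with the mean.

**Lemma 7.** *If $s\le p^{2/3-\epsilon}$ and $s\eta^2\ge\log p$, then for large $p$ there is a gap of order $\eta r$.*

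*Proof.* Put $t^2=(\frac\epsilon4\log p)\wedge(n\tau/s)$. Under both priors, let $\beta_j$ equal $t$ with probability $q=s/(2p)$, and zero otherwise, independently over $j$. By Chebyshev's inequality, the event
$$\mathcal G=\{|\,\|\beta\|_0-s/2\,|\le\kappa\eta s/8\}$$
has probability tending to one.

Under the first prior, $\Sigma=I$. Under the second,
$$\Sigma=I+\kappa\eta\,\frac{\beta\beta^T}{\|\beta\|^2}1_{\mathcal G}.$$
On $\mathcal G$, the vector $\alpha$ is $s$-sparse, and $\theta$ equals $\|\beta\|^2/n$ or $\|\beta\|^2/\{n(1+\kappa\eta)\}$. These values are at most $\tau$ and are separated by $\kappa\eta st^2/(6n)\asymp\eta r$.

Replace the covariance of $z$ by $I$, at a cost of $\kappa$, and apply (4.3) with $\bar\Sigma=I$. Let $X$ count the common nonzero coordinates of $\beta$ and $\beta'$. On $\mathcal G\cap\mathcal G'$, we have $X\le s$, and the determinant is at least $1-16\kappa^2\eta^2X^2/s^2$. Thus
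$$1+\chi^2\le\mathbb E\exp\Big(\frac{16\kappa^2X^2\log p}s\,1\{X\le s\}\Big).$$

The variable $X$ is binomial, and
$$\mathbb EX\le p\int\frac{q^2\varphi(z-t)^2}{(1-q)\varphi(z)}\,dz\le s^2p^{\epsilon/4-1}.$$
For $X\le\sqrt s/\log p$, the exponent is $o(1)$. For $k>\sqrt s/\log p$,
$$\mathbb P(X=k)\le(e\,\mathbb EX/k)^k\le p^{-\epsilon k},$$
while the exponent is at most $16\kappa^2k\log p$. Taking $16\kappa^2<\epsilon$ gives $\chi^2\to0$. ∎

#### 4.3.5 Conclusion

If $p$ is bounded, so is $n$. The first gap in Lemma 5, with the reduction for large $\tau$, then proves Theorem 3. So let $p$ be large.

For $\tau\le\rho^2$, Lemmas 5 and 6 give the first two terms of $\Psi$ under (A). If $s\le n/\log^5p$ or $s<p^{1/4}$, then $\eta r\lesssim\tau\wedge\{(1+\tau)\psi/n\}$, so the third term is dominated. Otherwise $s\eta^2\ge p^{1/4}/\log^4p$, and (B) allows us to apply Lemma 7.

For $\tau>\rho^2$, apply the same lemmas to $(100n,p-1,s-1,\rho^2)$, with $\epsilon/2$ in place of $\epsilon$. The gaps change only by bounded factors. The reduction in Section 4.3.1 multiplies them by $\tau$. This proves Theorem 3.

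For Corollary 1, first suppose that $s\le n$. If $p\ge n^{4/3+\epsilon}$ and $s>\sqrt p$, then $ps\ge p^{3/2}$ and $ns\le n^2$. So (A) holds with a smaller $\epsilon$. Condition (B), again with a smaller $\epsilon$, holds in each of the three cases.

If $s>n$, apply the lower bound at sparsity $n$, where $\Psi\asymp\tau$, and use monotonicity of the risk in $s$. The upper bounds follow from Theorems 1 and 2 and $s\log p\lesssim\psi\log^2p$. ∎

### 4.4 Proof of Proposition 1

If $\eta>c_0$, the zero estimator suffices. Otherwise, rescale so that $[c_L,c_U]\subset[4/5,6/5]$, and keep Steps 1 and 2. Let $\mathcal K$ be the set of symmetric matrices within $1/5$ of $I$ in spectral norm. For $\Sigma'\in\mathcal K$, we have $\|B-\Sigma'B\Sigma'\|\le\|B\|/2$.

Split fold 3 into pairs of batches of size $N_l=\lfloor N/(4l^2)\rfloor$. Let $S_l,S_l'$ be their averages of $yy^T$. Start from $B_0=\hat\Sigma$. If $N_l\ge t_0$, choose $\Sigma_l\in\mathcal K$ to minimize
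$$\max_{u,v\in\mathcal N}|u^T(S_lB_{l-1}S_l'-\Sigma_lB_{l-1}\Sigma_l)v|.$$
Otherwise take $\Sigma_l=I$. Put $B_l=B_{l-1}-\Sigma_lB_{l-1}\Sigma_l$ and $M=\sum_{l\ge0}B_l$. Then $\|B_l\|\lesssim2^{-l}$ and $\sum_{l\ge1}\Sigma_lB_{l-1}\Sigma_l=\hat\Sigma$.

Suppose that $N_l\ge t_0$, and fix unit vectors $u,v$ and a matrix $B$. By (F4), $\|S_l'v\|\lesssim\sqrt{p/N_l}$ with probability $1-O(e^{-t_0})$. Apply the second part of (F2) to each term of
$$u^T(S_lBS_l'-\Sigma B\Sigma)v=u^T(S_l-\Sigma)BS_l'v+u^T\Sigma B(S_l'-\Sigma)v.$$
This bounds the left side by $C\|B\|\sqrt{pt_0}/N_l$, with probability $1-O(e^{-t_0})$.

A union bound and Lemma 1 now give, with probability $1-O(1/n)$,
$$|\Sigma B_{l-1}\Sigma-\Sigma_lB_{l-1}\Sigma_l|_*\lesssim2^{-l}l^2\sqrt{pt_0}/n\qquad\text{for all }l.$$
For $N_l<t_0$, this bound is automatic. Summing and using Lemma 2 gives $|\Sigma M\Sigma-\Sigma|_*\lesssim\sqrt{ps\log p}/n$.

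Use the estimator $\tilde\theta+\bar G^TM\bar G'$, where the averages come from folds 4 and 5. Its conditional bias is
$$\delta^T(\Sigma M\Sigma-\Sigma)\delta=O\big(r\sqrt{ps\log p}/n\big).$$
Its conditional standard deviation is $O(n^{-1/2}+\sqrt p/n)$. Since $p\ge n$, the proposition follows. ∎

### 4.5 Reference material

**(F1) Median of means.** Consider $N\ge16t$ i.i.d. variables of variance at most $v^2$, where $t\ge1$. The median of $\lceil8t\rceil$ block means is within $9v\sqrt{t/N}$ of their mean with probability at least $1-e^{-t}$. See Lugosi and Mendelson (2019).

**(F2) Bernstein's inequality.** Suppose that independent variables are bounded by $b$ and have total variance at most $v$. Their sum is within $C(\sqrt{vu}+bu)$ of its mean with probability at least $1-2e^{-u}$. Also, an average of $N\ge u$ i.i.d. products of two centered Gaussian variables, each of variance at most one, is within $C\sqrt{u/N}$ of its mean with the same probability.

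**(F3) Gaussian comparisons.** If $\|\Sigma-I\|\le1/2$, then $N(\beta,\Sigma)$ and $N(\beta,I)$ are within $\|\Sigma-I\|_F$ in total variation. Let $p_\Sigma$ denote the $N(0,\Sigma)$ density. If the three covariances below are within $1/4$ of $I$, then
$$\int\frac{p_{\bar\Sigma+\Delta}\,p_{\bar\Sigma+\Delta'}}{p_{\bar\Sigma}}=\det\big(I-\bar\Sigma^{-1}\Delta\bar\Sigma^{-1}\Delta'\big)^{-1/2}.$$
This follows by Gaussian integration; see also Cai, Ma and Wu (2015).

**(F4) Two classical bounds.** The moment generating function of a hypergeometric variable is at most that of the corresponding binomial variable. An $N\times p$ standard Gaussian matrix has norm at most $\sqrt N+\sqrt p+\sqrt{2t}$ with probability at least $1-e^{-t}$.
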